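# Uniqueness for the compressible Stokes system with unbounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlenk proved existence and uniqueness for the compressible Stokes system on the torus, for bounded initial densities and pressures satisfying a structural inequality. We remove that inequality, prove Lipschitz stability, and extend uniqueness to unbounded densities. In two dimensions, for $p(\rho)=a\rho^\gamma$ with $\gamma\ge1$, uniqueness holds for initial densities in $L^{\max(\gamma,q_0)}$, where $q_0$ is an absolute constant. In particular, finite-energy weak solutions are unique when $\gamma\ge q_0$. The main tool is a singular virial inequality, whose sharp planar form follows from the isoperimetric inequality.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ consider
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u+\nabla p(\rho)=0,\qquad\int u\,dx=0,$$
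with $\mu>0$ and the normalization $\lambda+2\mu=1$. Taking the curl shows that $u$ is a gradient, so the system is equivalent to
$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad u=\nabla\Delta^{-1}(p(\rho)-m),\qquad m(t)=\int p(\rho)\,dx.\tag{1}$$

### Known results

Lions [10, Ch. 8] constructed global finite-energy weak solutions for power-law pressures. Bresch and Jabin [5], for a variant with a friction term, obtained existence for non-monotone pressures satisfying
$$C^{-1}s^\gamma-C\le p(s)\le Cs^\gamma+C,\qquad|p'(s)|\le Cs^{\gamma-1}\qquad(s\ge1)\tag{H}$$
with $\gamma>1$. These results do not give uniqueness.

Szlenk [17] proved existence, and uniqueness among bounded solutions, when $0\le\rho_0\in L^\infty$ and $p$ is $C^1$, unbounded, and satisfies
$$-C\le p(s)\le C\Big(s\int_{\bar s}^s\frac{p(r)}{r^2}\,dr+C_1s+C_2\Big).\tag{P}$$
This condition forces at most polynomial growth and excludes some pressures of quadratic growth. To my knowledge, hers remains the best uniqueness theorem for (1) with nonlinear pressure. The recent uniqueness theorem of Pescatore and Violini [14] for the planar compressible Navier–Stokes system also requires bounded densities.

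For $p(s)=s$, (1) is the repulsive Coulomb flow, where uniqueness for bounded densities is classical [9, 16]. Extensions of Yudovich's method, such as [3, 18], reach singularities of at most logarithmic type.

### New results

Throughout, $p:[0,\infty)\to\mathbb R$ is **locally Lipschitz and bounded below**.

**Definition.** A *solution* on $[0,T]$ is a nonnegative $\rho\in C([0,T];L^1)$ with $\rho(0)=\rho_0$, constant mass and $p(\rho)\in L^1((0,T)\times\mathbb T^d)$, such that, with $u$ given by (1),
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=0\tag{2}$$
in distributions for every $b\in C^1([0,\infty))$ with compactly supported derivative.

Bounded distributional solutions belong to this class [6].

**Theorem 1.** *There is an absolute constant $q_0<\infty$, and for each $d$ and each $p$ satisfying (H) a constant $N_0(d,p)<\infty$, such that the following holds. Let $\rho_0\ge0$ and assume one of:*

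**(a)** *$d\ge1$ and $\rho_0\in L^\infty$.*

**(b)** *$d\ge1$, (H) holds for some $\gamma>0$, and $\int\exp\big(N_0\log^2(1+\rho_0)\big)\,dx<\infty$.*

**(c)** *$d=2$, $\rho_0\in L^{\max(\gamma,q_0)}$, and $p(s)=as^\gamma$ with $a>0$, $\gamma\ge1$. If $\gamma>1$, it suffices that $p'(s)=a\gamma s^{\gamma-1}(1+O(s^{-\delta}))$ as $s\to\infty$ for some $\delta>0$.*

*Then (1) has exactly one solution on every interval $[0,T]$. If $p$ is unbounded, the resulting global solution satisfies*
$$\rho,\ u,\ \operatorname{div}u\in L^\infty([t_0,\infty)\times\mathbb T^d),\qquad\nabla u\in L^\infty(t_0,\infty;BMO)$$
*for every $t_0>0$, and also for $t_0=0$ in case (a).*

Case (a) contains Szlenk's theorem, without (P) and with a larger uniqueness class. Case (b) includes every $\rho_0$ with $\exp(\rho_0^\alpha)\in L^1$ for some $\alpha>0$. Case (c) allows power singularities.

**Corollary 2.** *Let $d=2$ and let $p$ be as in (c) with $\gamma\ge q_0$. For every $0\le\rho_0\in L^\gamma$ there is exactly one distributional solution with $0\le\rho\in C_{\rm weak}([0,T];L^\gamma)$, $\rho(0)=\rho_0$ and $u\in L^2(0,T;H^1)$.*

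**Theorem 3.** *Let $\rho_1,\rho_2$ be the solutions with data $0\le\rho_{0,i}\le R$, and let $X_1,X_2$ be their flows. For $t\le T$,*
$$\|X_1(t)-X_2(t)\|_{\infty}+\|u_1(t)-u_2(t)\|_{2}+\|\rho_1(t)-\rho_2(t)\|_{H^{-1}}\le C(d,p,R,T)\,\|\rho_{0,1}-\rho_{0,2}\|_{2d}.$$

I have not optimized $q_0$. Uniqueness for all finite-energy data is not settled here when $\gamma<q_0$ or $d\ge3$.

### Method

For unbounded data one only has $\|\operatorname{div}u(t)\|_\infty\lesssim1/t$, which is not integrable. We rescale time to make the divergence bounded, so that $[t_0,1]$ becomes an interval of length $S\sim\log(1/t_0)$. The usual log-Lipschitz estimate then gives only Hölder dependence with exponent $e^{-CS}$.

Because $u$ is a gradient, a virial inequality controls the time integral of the *square* of the strain along every trajectory (Section 2). This yields a fixed Hölder exponent, with an amplification factor $e^{CS^2}$ in general and $e^{CS}$ in case (c) (Section 3).

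Several tools are borrowed. The Lagrangian reduction follows [17]. Expansion (4) is in the spirit of [8]. Section 3 combines the particle-trajectory kernel estimates of [12, Ch. 4], losing estimates [4], weights carried by the flow [5], and the extremal-pair argument of [7].

**Conventions.** Adding a constant to $p$ does not change (1), so we assume $p\ge1$. Functions on $\mathbb T^d$ are identified with periodic functions, and $\|\cdot\|_q$ is the norm of $L^q(\mathbb T^d)$. For matrices, $|A|^2=A:A$. In Sections 2 and 3, constants depend only on $d$.

## 2. A singular virial inequality

### 2.1. The Euclidean inequality

Let $\omega=|S^{d-1}|$ and, for $h\ne0$, put
$$\psi(h)=\frac1{\omega|h|^d},\qquad K_0(h)=\psi(h)h,\qquad\Omega(h)=\nabla K_0(h)=\psi(h)\Big(I-d\,\frac{h\otimes h}{|h|^2}\Big).$$
The matrix $\Omega$ is even and trace-free. For every trace-free matrix $B$,
$$Bh\cdot\nabla\psi(h)=B:\Omega(h).\tag{3}$$

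For compactly supported $0\le f\le1$, set
$$v_f(h)=K_0*f(h)-K_0*f(0),\qquad A^f(r)=\int_{|y|>r}f\,\Omega\,dy.$$
Then
$$|v_f(h)-A^f(|h|)h|\le C|h|.\tag{4}$$
Indeed, the region $|y|\le2|h|$ contributes $O(|h|)$ to both terms. Outside it, $K_0(h-y)-K_0(-y)=\Omega(y)h+O(|h|^2|y|^{-d-1})$.

**Lemma 4.** *There is $c_d>0$ such that every $0\le f\le1$ with compact support in $\mathbb R^d\setminus\{0\}$ satisfies*
$$\int f\,v_f\cdot\nabla\psi\ \ge\ \frac12\Big|\int f\,\Omega\Big|^2-c_d\int f\psi.$$
*For $d=2$ this holds with $c_2=1$.*

*Proof.* By (3) and (4), the left side differs by at most $C\int f\psi$ from
$$\int f(h)\,A^f(|h|):\Omega(h)\,dh=-\int_0^\infty A^f(r):\frac{d}{dr}A^f(r)\,dr=\frac12|A^f(0)|^2.$$
This proves the first assertion. Now let $d=2$ and put
$$\mathcal I=\frac12|A^f(0)|^2-\int f\,v_f\cdot\nabla\psi.$$
We must show that $\mathcal I\le\int f\psi$.

*Step 1: symmetrization.* Let $\alpha\in[0,\pi]$ be the angle between $x$ and $y$. Put $c=\cos\alpha$ and $w=|x|/|y|+|y|/|x|$, so that $|x-y|^2=|x||y|(w-2c)$. We have
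$$\frac12|A^f(0)|^2=\frac1{4\pi^2}\iint\frac{f(x)f(y)}{|x|^2|y|^2}\,(2c^2-1)\,dx\,dy.$$
Symmetrizing in $x$ and $y$ gives
$$\begin{aligned}-\int f\,v_f\cdot\nabla\psi&=\frac1{2\pi^2}\iint\frac{f(x)f(y)}{|x|^4}\Big(\frac{(x-y)\cdot x}{|x-y|^2}+\frac{x\cdot y}{|y|^2}\Big)dx\,dy\\&=\frac1{4\pi^2}\iint\frac{f(x)f(y)}{|x|^2|y|^2}\,\frac{w+2c-2c^2w}{w-2c}\,dx\,dy.\end{aligned}$$
Since $2c^2-1+\frac{w+2c-2c^2w}{w-2c}=\frac{4c(1-c^2)}{w-2c}$, we obtain
$$\mathcal I=\frac1{\pi^2}\iint f(x)f(y)\,\frac{\sin^2\alpha\cos\alpha}{|x||y||x-y|^2}\,dx\,dy.$$
All these integrals converge absolutely.

*Step 2: decomposition along lines.* Parametrize the line through $x$ and $y$ by its distance $R>0$ from the origin and its normal angle $\phi\in[0,2\pi)$. If $l,l'$ are the arclength coordinates of $x,y$ on this line, then $dx\,dy=|x-y|\,dl\,dl'\,dR\,d\phi$ [15, Ch. 4]. In complex notation, write
$$x=Re^{i\phi}(1+i\tan s),\qquad y=Re^{i\phi}(1+i\tan s'),\qquad|s|,|s'|<\pi/2.$$
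Then $dl=|x|^2ds/R$, $\alpha=|s-s'|$ and $R|x-y|=|x||y|\sin\alpha$. Therefore
$$\mathcal I=\frac1{2\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\mathcal B(F,F)\,\frac{dR}R\,d\phi,\tag{5}$$
where $F(s)=f(Re^{i\phi}(1+i\tan s))$ and
$$\mathcal B(F,G)=\iint F(s)G(s')\sin(2|s-s'|)\,ds\,ds'.$$
Direct integration gives $\mathcal B(F,1)=2\int F\cos^2s\,ds$ and $\mathcal B(1,1)=\pi$.

*Step 3: the isoperimetric inequality.* The curve $\Gamma_F(s)=\int_{-\pi/2}^sF(s')e^{2is'}ds'$ has signed area
$$\tfrac12\int\Gamma_F\wedge\Gamma_F'\,ds=\tfrac14\mathcal B(F,F).$$
The endpoints of $\Gamma_F$ and $\Gamma_{1-F}$ are opposite vectors. Following $\Gamma_F$ by a translate of $\Gamma_{1-F}$ therefore gives a closed Lipschitz curve, whose signed area is the sum of the two areas. Its length is $\pi$, because $0\le F\le1$. A closed curve of length $\pi$ has signed area at most $\pi/4$, so
$$\mathcal B(F,F)+\mathcal B(1-F,1-F)\le\pi=\mathcal B(1,1).$$
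Expanding the left side gives $\mathcal B(F,F)\le\mathcal B(F,1)$.

For fixed $s$, the measure $dR\,d\phi/R$ corresponds to $dx/|x|^2$. Hence (5) yields
$$\mathcal I\le\frac1{2\pi^2}\int_{-\pi/2}^{\pi/2}2\cos^2s\,ds\int\frac{f(x)}{|x|^2}\,dx=\int f\psi.\qquad\blacksquare$$

### 2.2. The inequality along a periodic flow

Let $G$ be the periodic Green function of $\Delta$. Choose $0\le\chi_0\in C_c^\infty(\mathbb R^d)$, equal to $1$ near $0$, whose integer translates sum to $1$. Put $K=\chi_0\nabla G$. For periodic $f$, convolution over $\mathbb R^d$ gives $K*f=\nabla\Delta^{-1}(f-\int f)$.

The kernel $K$ is supported in some ball $B_{R_0}$, the difference $K-K_0$ is smooth, and $|\nabla^jK(h)|\le C|h|^{1-d-j}$ for $j\le2$. Consequently, with $k=\min(|k_1|,|k_2|)$,
$$|K(k_1)-K(k_2)|\le C\,\frac{|k_1-k_2|}{|k_1|+|k_2|}\,k^{1-d}\,\mathbf 1_{k\le R_0}.\tag{6}$$
To see this, use the mean value theorem if the fraction is at most $1/4$, and bound the two terms separately otherwise. We also use the standard estimates
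$$\|K*f\|_\infty\le C\|f\|_1^{1/d}\|f\|_\infty^{1-1/d},\qquad\|K*f\|_{C^{1/2}}\le C\|f\|_{2d}.\tag{7}$$

Let $0\le\theta\le1$ be periodic with mean $\bar\theta$, and let $u=K*\theta$. Define the strain at scale $r$ by
$$A_r(x)=\int_{r<|h|<1}\theta(x+h)\Omega(h)\,dh,$$
so that $A_r=0$ for $r\ge1$.

Fix $x$ and put $f_0=\theta(x+\cdot)\mathbf 1_{B_1}$. In $B_1$, the field $u(x+h)-K_0*f_0(h)+\bar\theta h/d$ is bounded by $C$ and is the gradient of a harmonic function. Thus
$$u(x+h)-u(x)=v_{f_0}(h)-\frac{\bar\theta}dh+Bh+O(|h|^2)\qquad(|h|\le1),\tag{8}$$
where $B$ is trace-free and $|B|\le C$. Together with (4), $\|u\|_\infty\le C$ and $|A_r-A_{r'}|\le C|\log(r/r')|$, this gives
$$|u(x+h)-u(x)|\le(|A_r(x)|+C)\,r\qquad\text{whenever }|h|\le r.\tag{9}$$

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $r\le1$ set
$$\psi_r(h)=\big(\chi(|h|)-\chi(2|h|/r)\big)\psi(h),\qquad H_r(x)=\int\theta(x+h)\psi_r(h)\,dh.$$
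For $r>1$ set $H_r=H_1$. With $\ell(r)=1+\log^+(1/r)$, the $L^1$ norms of $\psi_r$ and its derivatives give
$$0\le H_r\le C_H\ell(r),\qquad|r\partial_rH_r|\le C,\qquad|H_r(x)-H_r(x')|\le C\ \text{ if }|x-x'|\le r.\tag{10}$$

**Definition.** Let $0\le\beta\in L^\infty(0,S)$. A *normalized flow with defect $\beta$* is a function $\theta\in C([0,S];L^1(\mathbb T^d))$ with $0\le\theta\le1$ such that, for $u=K*\theta$,
$$g:=\partial_\tau\theta+\operatorname{div}(\theta u)\in L^\infty\qquad\text{and}\qquad g\ge(c_d-\beta(\tau))\,\theta.$$

Here $u$ is continuous, and log-Lipschitz in space, so its integral curves are $C^1$ and unique.

**Lemma 5.** *Along every integral curve $X$ of a normalized flow, for every $r>0$ and a.e. $\tau$,*
$$\frac d{d\tau}H_r(\tau,X(\tau))\ge\frac14|A_r(\tau,X(\tau))|^2-C-C_H\beta(\tau)\ell(r).$$

*Proof.* We may assume $r\le1$. Testing the equation with $\psi_r(\cdot-X(\tau))$ shows that $H_r(\tau,X(\tau))$ is Lipschitz, with derivative
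$$\int g(X+h)\psi_r(h)\,dh+\int\theta(X+h)\big(u(X+h)-u(X)\big)\cdot\nabla\psi_r(h)\,dh.$$
The first integral is at least $(c_d-\beta)H_r$. In the second, the shells $r/2<|h|<r$ and $1<|h|<2$ contribute $O(1+|A_r|)$ by (9).

On $r<|h|<1$ we have $\psi_r=\psi$. Put $f=\theta(X+\cdot)\mathbf 1_{r<|h|<1}$ and insert (8), noting that $v_{f_0}=v_f+O(r)$. The terms contribute as follows.

- The errors $O(r)+O(|h|^2)$ give $O(1)$.
- The term $-\bar\theta h/d$ gives $\bar\theta\int f\psi\ge0$.
- The term $Bh$ gives $B:A_r$, by (3).
- The term $v_f$ gives at least $\frac12|A_r|^2-c_dH_r$, by Lemma 4 and $\int f\psi\le H_r$.

The derivative is therefore at least $\frac12|A_r|^2-C(1+|A_r|)-\beta H_r$. Young's inequality and (10) finish the proof. ∎

## 3. Comparison of two flows

**Proposition 6.** *Let $\theta_1,\theta_2$ be normalized flows on $[0,S]$ with defect $\beta$. Let $X_i(\cdot,\lambda):[0,S]\to\mathbb R^d$ be integral curves of $u_i$, depending measurably on a label $\lambda\in\Lambda$. Suppose that for every $\tau$ there is a measure $\mu_\tau\ge0$ on $\Lambda$ such that, on $\mathbb T^d$,*
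$$X_i(\tau)_\#\mu_\tau=(\theta_i-f_i)\,dx,\qquad f_i\ge0,\qquad\|f_i(\tau)\|_{2d}\le\kappa\qquad(i=1,2).$$
*Put $E(\tau)=\sup_\lambda|X_1(\tau,\lambda)-X_2(\tau,\lambda)|$ and $\bar\beta=1+\int_0^S\beta$, and assume $E(0)<\infty$. Then, for a constant $C_0=C_0(d)\ge1$,*
$$\sup_{[0,S]}E\le E(0)+e^{C_0\bar\beta S}\big(E(0)^{1/2}+\kappa\big).$$

*Proof.* Replace $\Lambda$ by $\Lambda\times\mathbb Z^d$, translating both curves by the same lattice vector. The push-forward identities then hold on $\mathbb R^d$. In particular $(X_i)_\#\mu_\tau\le dx$, and
$$u_i(x)=\int K(x-X_i(\lambda''))\,d\mu_\tau(\lambda'')+K*f_i(x).\tag{11}$$
Let $\xi=X_1-X_2$ and
$$\mathsf r(\lambda,\lambda')=\sum_{i=1}^2|X_i(\lambda)-X_i(\lambda')|.$$
Then $|\xi(\lambda)-\xi(\lambda')|\le\min(\mathsf r,2E)$. By uniqueness of integral curves, $\mathsf r(\lambda,\lambda')$ is either always zero or always positive.

*Step 1: the weight.* Define
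$$W(\tau,\lambda,r)=r^{1/2}\exp\Big(\varepsilon\sum_{i=1}^2H_r^i(\tau,X_i(\tau,\lambda))+2\varepsilon C_H\ell(r)\int_0^\tau\beta\Big),\qquad\varepsilon=\frac c{\bar\beta}.$$
Let $\Phi(s)=\max(s^{1/4},s^{3/4})$. For small $c=c(d)$, (10) gives $\frac14\le r\partial_r\log W\le\frac34$, and hence
$$r^{1/2}\le W(\lambda,r)\le C\Phi(r),\qquad W(\lambda,s)\le W(\lambda,r)\Phi(s/r).\tag{12}$$
It also gives $W(\lambda',r)\le CW(\lambda,r)$ when $\mathsf r(\lambda,\lambda')\le r$. By Lemma 5, for fixed $r$,
$$\partial_\tau\log W\ge\frac\varepsilon4\sum_i|A_r^i(X_i(\lambda))|^2-C.\tag{13}$$
For pairs with $\mathsf r>0$ set
$$Q(\tau,\lambda,\lambda')=\frac{|\xi(\lambda)-\xi(\lambda')|}{W(\tau,\lambda,\mathsf r(\lambda,\lambda'))},\qquad D(\tau)=\sup_{\lambda,\lambda'}Q.$$
Then $D\le(2E)^{1/2}$. Since the velocities are bounded, $D$ is bounded on $[0,S]$.

*Step 2: almost extremal pairs.* Fix a time and a pair with $Q\ge D/2>0$. Write
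$$h_i=X_i(\lambda)-X_i(\lambda'),\qquad r=|h_1|+|h_2|,\qquad z=h_1-h_2,\qquad A^i=A_r^i(X_i(\lambda)).$$
We claim that
$$|\dot z|\le(|A^1|+C)|z|+C\kappa r^{1/2}.\tag{14}$$
For a third label $\lambda''$ put $k_i=X_i(\lambda)-X_i(\lambda'')$ and $k_i'=k_i-h_i$. Let $s=|k_1|+|k_2|$ and $s'=|k_1'|+|k_2'|$. By (11) and (7),
$$\dot z=\int\big[K(k_1)-K(k_2)-K(k_1')+K(k_2')\big]\,d\mu_\tau+O(\kappa r^{1/2}).$$
Since $DW(\lambda,r)\le2|z|$, Step 1 gives
$$|k_1-k_2|\le2|z|\Phi(s/r),\qquad|k_1'-k_2'|\le C|z|\Phi(s'/r).\tag{15}$$
Let $\Gamma=2^{12}$. Because $|z|\le r$, it follows that
$$s\ge\Gamma r\quad\Longrightarrow\quad|k_1-k_2|\le s/4\ \text{ and }\ s\le3|k_1|.\tag{16}$$

Consider first the region $|k_1|\le\Gamma r$. There $s,s'\le4\Gamma r$ by (16). By (6) and (15),
$$|K(k_1)-K(k_2)|\le C|z|r^{-1/4}\sum_i|k_i|^{1/4-d},$$
and the same holds with primes. Since $(X_i)_\#\mu_\tau\le dx$, this region contributes $O(|z|)$.

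In the region $|k_1|>\Gamma r$, (16) shows that every point within distance $r$ of the segment $[k_1,k_2]$ has norm at least $s/8$. Write the integrand as
$$\big[K(k_1-h_2)-K(k_1-h_1)\big]+\big[K(k_1)-K(k_1-h_2)-K(k_2)+K(k_2-h_2)\big].$$
The first bracket equals $\nabla K(k_1)z+O(r|z||k_1|^{-d-1})$. By (15), the second is
$$O\big(r|k_1-k_2||k_1|^{-d-1}\big)=O\big(|z|r^{1/4}|k_1|^{-d-1/4}\big).$$
Both errors integrate to $O(|z|)$. The main term is
$$\Big(\int_{|k|>\Gamma r}\nabla K(k)\,(\theta_1-f_1)(X_1(\lambda)-k)\,dk\Big)z=\big(A^1+O(1)+O(\kappa r^{-1/2})\big)z,$$
where Hölder's inequality was used for $f_1$. Since $|z|\le r$, this proves (14).

*Step 3: the maximum principle.* By (9), $|\dot r|\le(|A^1|+|A^2|+C)r$. The right side of (13) is continuous in $(\tau,r)$, so along a fixed pair
$$\frac d{d\tau}\log W(\tau,\lambda,r(\tau))\ge\frac\varepsilon4\sum_i|A^i|^2-C-\frac{|\dot r|}r.$$
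For each pair, $Q$ is Lipschitz in $\tau$. At almost every time at which $Q\ge D/2>0$, (14) gives
$$\dot Q\le\Big(2\sum_i|A^i|-\frac\varepsilon4\sum_i|A^i|^2+C\Big)Q+C\kappa\le C_1(\bar\beta Q+\kappa).\tag{17}$$

Let $N=2C_1\bar\beta$ and $\bar D=\sup_\tau e^{-N\tau}D(\tau)<\infty$. Suppose that $\bar D>2\max(D(0),\kappa)$. Wherever $e^{-N\tau}Q\ge\bar D/2$, we have both $Q\ge D/2$ and $Q>\kappa$. By (17), the derivative of $e^{-N\tau}Q$ is nonpositive almost everywhere on that set. This function starts below $\bar D/2$, so it never exceeds $\bar D/2$. Taking the supremum over pairs and times gives $\bar D\le\bar D/2$, a contradiction. Hence
$$D(\tau)\le Ce^{N\tau}\big(E(0)^{1/2}+\kappa\big).$$

*Step 4: conclusion.* For any two labels, (12) gives $|k_1-k_2|\le CD\Phi(s)$. The function $\Phi(s)/s$ is decreasing, so (11), (6) and (7) give
$$|\dot\xi(\lambda)|\le CD\int_{|k|\le R_0}\Phi(|k|)|k|^{-d}\,dk+C\kappa\le C(D+\kappa).$$
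Integrate in time and use $CS\le e^{CS}$. ∎

## 4. Bounded data

### 4.1. Preliminaries

We use two standard facts.

**(T)** (See [1, 4, 6].) Let $u=K*f$ with $f$ bounded on a compact time interval. Then $u$ generates a unique flow of homeomorphisms $X(t,s,\cdot)$, whose modulus of continuity depends only on the interval and on $\|f\|_\infty$. With
$$J(t,s,x)=\exp\int_s^t\operatorname{div}u(t',X(t',s,x))\,dt',$$
one has $X(t,s)_\#(J(t,s)\,dx)=dx$. Every bounded solution $\rho\in C_tL^1$ of the continuity equation satisfies $\rho(t,X(t,s,\cdot))J(t,s,\cdot)=\rho(s)$ a.e.

**(L)** Let $\nu$ be a finite measure. Suppose that maps $Z_n$ into $\mathbb T^d$ converge pointwise to $Z$, and that $(Z_n)_\#\nu\le g\,dx$ for a fixed $g\in L^1$. If $f_n\to f$ in measure, then $f_n\circ Z_n\to f\circ Z$ in $\nu$-measure. This follows from Lusin's theorem.

**Propagation of norms.** By (2) and conservation of mass, every solution satisfies
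$$\frac d{dt}\int b(\rho)=-\int(\rho b'(\rho)-b(\rho))(p(\rho)-m)\tag{18}$$
for all $b\in C^1$ that are affine near infinity. Take $b(s)=s^q$ for $s\le k$, continued affinely. Then $0\le sb'-b\le(q-1)b$. Gronwall's lemma and $k\to\infty$ give
$$\|\rho(t)\|_q\le\|\rho(s)\|_q\exp\int_s^tm\qquad(s\le t,\ 1<q\le\infty),\tag{19}$$
where $q=\infty$ is obtained as a limit. In particular, every solution with bounded data is bounded.

**Maximum principle.** For a solution that is bounded on $[s,T]$, (T) shows that $\eta=\rho(t,X)$ and $J$ satisfy, along almost every trajectory,
$$\dot\eta=\eta(m-p(\eta)),\qquad\dot J=J(p(\eta)-m).\tag{20}$$
The solution map of the first equation is continuous and increasing, so $y(t)=\|\eta(t)\|_\infty$ also solves it. Put $p^*(y)=\max_{[0,y]}p$. Since $m\le p^*(y)$,
$$\dot y\le y\,(p^*(y)-p(y)).\tag{21}$$
The right side is locally Lipschitz. If $p$ is unbounded, it vanishes at arbitrarily large values of $y$, so $y$ has a bound depending only on $p$ and $y(s)$. If $p$ is bounded, $y$ grows at most exponentially.

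**Normalization.** Fix a Borel representative of $p'$ for which our bounds on $p'$ hold everywhere. The chain rule along absolutely continuous functions is valid for any such representative. By (20),
$$\partial_tp(\rho)+\operatorname{div}(p(\rho)u)=(p-\rho p')(p-m).$$
Let $M(t)\ge\|p(\rho(t))\|_\infty$ be a $C^1$ function, and set $d\tau=M\,dt$ and $\theta=p(\rho)/M$. Up to this change of time, $K*\theta$ has the same integral curves as $u$, and
$$\partial_\tau\theta+\operatorname{div}(\theta\,K*\theta)=\Big[\frac d{dt}\frac1M+\Big(1-\frac{\rho p'}p\Big)\frac{p-m}M\Big]\theta.\tag{22}$$
Suppose that $M$ is nonincreasing and $|sp'(s)|\le Lp(s)$ on the range of $\rho$. Then $\theta$ is a normalized flow with constant defect
$$\beta=c_d+1+L.\tag{23}$$

### 4.2. Existence in case (a)

Solve, in $L^\infty(\mathbb T^d)$, the locally Lipschitz ODE
$$\dot j=p(\rho_0e^{-j})-m,\qquad m=\frac{\int e^jp(\rho_0e^{-j})}{\int e^j},\qquad j(0)=0.$$
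It preserves $\int e^j=1$. The function $\eta=\rho_0e^{-j}$ obeys (20) and (21). Hence $\sigma=\dot j$ stays bounded on bounded time intervals, and $j$ is global.

Let $\mathcal K$ be the closed ball of radius $\|\sigma\|_\infty$ in $L^\infty((0,T)\times\mathbb T^d)$. It is convex, and is compact and metrizable in the weak-$*$ topology. For $f\in\mathcal K$, let $X_t^f$ be the flow of $K*f$ from time $0$, and define
$$\Psi(f)(t)=\sigma(t)\circ(X_t^f)^{-1}.$$
Then $\Psi(f)\in\mathcal K$. By (T), these flows and their inverses are equicontinuous and distort Lebesgue measure by a uniformly bounded factor.

Suppose that $f_n\to f$ weakly-$*$. Since translations are continuous on $L^1$, every uniform limit point of $X^{f_n}$ solves the integral equation for the flow of $K*f$. Thus the flows and their inverses converge uniformly, and (L) gives $\Psi(f_n)\to\Psi(f)$ in $L^1$. By the Schauder–Tychonoff theorem, $\Psi$ has a fixed point $f$.

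The Jacobian of $X=X^f$ is $\exp\big(j-\int_0^t\!\int f\big)$. Both it and $e^j$ have integral $1$, so $\int f\,dx=0$ and the Jacobian is $e^j$. Set $\rho=\eta\circ X^{-1}$. Then $f=p(\rho)-m$, so $X$ is the flow of the velocity in (1). Differentiating $\int b(\eta)e^j\varphi(X)\,dy$ for smooth $\varphi$ gives (2). Mass is conserved, and continuity in $L^1$ follows from (L).

### 4.3. Proof of Theorem 3 and uniqueness in case (a)

Take any two solutions with data bounded by $R$, and let $\delta_0=\|\rho_{0,1}-\rho_{0,2}\|_{2d}$. By (19)–(21), $\rho_i$, $J_i$ and $1/J_i$ are bounded in terms of $p,R,T$.

With $F_i=J_ip(\rho_{0,i}/J_i)$, equation (20) reads $\dot J_i=F_i-J_i\int F_i$. Gronwall's lemma in $L^{2d}$ gives $\|F_1-F_2\|_{2d}\le C\delta_0$.

Normalize both solutions with the same constant $M$, and take $\mu_\tau=M^{-1}\min(F_1,F_2)\,dy$. The hypotheses of Proposition 6 hold with $E(0)=0$ and
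$$f_i\circ X_i=\frac{F_i-\min(F_1,F_2)}{MJ_i},$$
so we may take $\kappa=C\delta_0$. Therefore $\|X_1-X_2\|_\infty\le C\delta_0$.

To return to Eulerian variables we argue as in [11, 14]. For smooth $\varphi$,
$$\int(p(\rho_1)-p(\rho_2))\varphi=\int(F_1-F_2)\varphi(X_1)+\int F_2\big(\varphi(X_1)-\varphi(X_2)\big).$$
Recall that $|\varphi(x)-\varphi(y)|\le C|x-y|(\mathcal M|\nabla\varphi|(x)+\mathcal M|\nabla\varphi|(y))$, where $\mathcal M$ is the maximal operator. Hence the right side is at most $C\delta_0\|\varphi\|_{H^1}$, which bounds $\|u_1-u_2\|_2$. Replacing $F_i$ by $\rho_{0,i}$ bounds $\|\rho_1-\rho_2\|_{H^{-1}}$. ∎

## 5. Unbounded data: structure and existence

In cases (b) and (c), condition (H) holds. Since $p\ge1$, there is $L\ge1$ with
$$L^{-1}(1+s^\gamma)\le p(s)\le L(1+s^\gamma),\qquad|sp'(s)|\le Lp(s)\qquad(s\ge0).$$
In both cases $\rho_0\in L^q$ for some finite $q$ with $q\ge\gamma$ and $q>1$. This section uses nothing more.

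**Lemma 7.** *There are $C_*=C_*(p)$ and constants $T_0\in(0,1]$ and $C$, depending only on $p$ and an upper bound for $\|\rho_0\|_q$, such that every solution satisfies*
$$m(t)\le C,\qquad p(\rho(t))\le C_*/t\quad(t\le T_0),\qquad\rho(t)\le C\quad(t\ge T_0).$$

*Proof.* Let $m_0=L(1+\|\rho_0\|_q^\gamma)$. By (19), $m(t)\le m_0\exp(\gamma\int_0^tm)$. Hence $\exp(-\gamma\int_0^tm)\ge1-\gamma m_0t$. For $t\le T_0:=1/(2m_0\max(1,\gamma))$ we obtain
$$\exp\Big(\gamma\int_0^tm\Big)\le2,\qquad m(t)\le2m_0\le1/t.\tag{24}$$

Choose a smooth convex $\zeta$ that vanishes on $[0,1]$, is positive on $(1,\infty)$, and is affine near infinity. The function $\hat\zeta(s)=s\zeta'(s)-\zeta(s)$ is bounded, continuous and nonnegative, and vanishes on $[0,1]$. Define $k(t)$ by $k^\gamma=L(1+1/\gamma)/t$. By (18) and the chain rule,
$$\frac d{dt}\int k\,\zeta(\rho/k)=-\int k\,\hat\zeta(\rho/k)\Big(p(\rho)-m-\frac1{\gamma t}\Big)\le0\qquad(0<t<T_0),$$
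because $p(\rho)\ge(1+1/\gamma)/t$ wherever $\rho\ge k$. Moreover,
$$\int k\zeta(\rho/k)\le Ck^{1-q}\|\rho\|_q^q\to0\qquad(t\to0).$$
Thus $\rho(t)\le k(t)$, which gives the second bound. The bounds for $t\ge T_0$ follow from (19) and (21). ∎

By (7), it follows that
$$\|u(t)\|_\infty\le Ct^{-1+1/d}\qquad(t\le T_0).\tag{25}$$
From now on, $C$ may depend on $d,p,T$ and $\rho_0$.

**Lemma 8.** *For every solution on $[0,T]$ there are a probability measure $\nu$ on a copy of $\mathbb T^d$, integral curves $X_t$ of $u$ that are continuous up to $t=0$, and functions $J_t>0$, with the following properties. Put $\eta_0=\rho_0\circ X_0$. For all $t\in[0,T]$,*
$$J_0=1,\qquad(X_t)_\#(J_t\nu)=dx,\qquad\eta_t:=\eta_0/J_t=\rho(t)\circ X_t\quad\nu\text{-a.e.}$$
*For $\nu$-almost every label, (20) holds on $[0,T]$ and*
$$C^{-1}\le J_t\le C(1+\eta_0).\tag{26}$$

*Proof.* By Lemma 7, (T) applies away from $t=0$. Label particles by their position at time $T$, and put
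$$X_t=X(t,T,\cdot),\qquad\tilde J_t=J(t,T,\cdot),\qquad\eta_t=\rho(T)/\tilde J_t=\rho(t)\circ X_t.$$
By (25), $X_t$ has a uniform limit $X_0$ as $t\to0$. By (20), $\tilde J_t\exp\int_0^tm$ is nondecreasing. Hence $\tilde J_t$ converges boundedly to some $\tilde J_0$ with $0\le\tilde J_0\le C\tilde J_t$, and $\eta_t$ converges to some $\eta_0\in[0,\infty]$.

Since $\int\rho(T)\eta_t^{q-1}\,dx=\|\rho(t)\|_q^q\le C$, Fatou's lemma gives $\eta_0<\infty$ a.e. on $\{\rho(T)>0\}$. On the complement, $\eta\equiv0$. So $p(\eta_t)$ is bounded along almost every trajectory, and (20) gives $\tilde J_0>0$ a.e.

Set $\nu=\tilde J_0\,dx$ and $J_t=\tilde J_t/\tilde J_0$. The push-forward identity holds for $t>0$ by (T), and for $t=0$ by dominated convergence. Since $(X_t)_\#\nu\le C\,dx$ and $\rho(t)\to\rho_0$ in $L^1$, (L) gives $\eta_0=\rho_0\circ X_0$.

Finally, $\dot J\ge-mJ$ gives the lower bound in (26). If $J>\eta_0$, then $\eta<1$ and $\dot J\le2LJ$. This gives the upper bound. ∎

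**Existence in cases (b) and (c).** Let $\rho_n$ be the solution with datum $\min(\rho_0,n)$, and let $Y_n(t,x)=X_n(0,t,x)$ be its backward flow. Lemma 7 and the bounds (25) and (26) hold uniformly in $n$. By (T),
$$\rho_n(t)=R_n\big(t,\min(\rho_0,n)\circ Y_n(t)\big),\qquad Y_n(t)_\#dx\le C(1+\rho_0)\,dx,$$
where $R_n$ is the solution map of $\dot\eta=\eta(m_n-p(\eta))$.

The functions $R_n$ are locally equi-Lipschitz. The maps $Y_n$ are equicontinuous on $[0,T]\times\mathbb T^d$. Indeed, for each $s>0$ they lie within $Cs^{1/d}$ of the family $X_n(\min(s,t),t,x)$, which is equicontinuous by (T). Along a subsequence, therefore, $R_n\to R$ locally uniformly and $Y_n\to Y$ uniformly.

By (L), $\rho_n(t)$ converges in measure to $\rho(t):=R(t,\rho_0\circ Y(t))$, and $t\mapsto\rho(t)$ is continuous in measure. The uniform $L^q$ bound upgrades both statements to $L^1$. Also $\rho(0)=\rho_0$, and mass is conserved. Away from $t=0$ the densities are uniformly bounded, so the velocities converge and (2) passes to the limit. Finally, $\int p(\rho(t))\le C$. Thus $\rho$ is a solution.

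## 6. Uniqueness for unbounded data

Let $\rho_1,\rho_2$ be solutions with the same datum. Apply Lemma 8 to each. Both initial position maps push their label measure forward to $dx$. By the gluing lemma [2, Lemma 5.3.2], we may realize the two representations on one probability space $(\Lambda,\nu)$ with $X_1(0)=X_2(0)$. After discarding a null set, this holds for every label. Lift the two curves of each label to $\mathbb R^d$ from the same initial point. Both solutions then have the same $\eta_0$.

In case (c), the hypothesis gives, for some $\delta\in(0,1)$ and a possibly larger $L$,
$$|sp'(s)-\gamma p(s)|\le Lp(s)^{1-\delta},\qquad p(s)-sp'(s)\le L.\tag{27}$$

### Step 1. The Jacobians coincide

Let $F(J)=Jp(\eta_0/J)$. Then
$$\dot J_i=F(J_i)-m_iJ_i,\qquad m_i=\int F(J_i)\,d\nu,\qquad\int J_i\,d\nu=1.$$

*Case (c).* By (27), $F'\le L$. Hence
$$\operatorname{sgn}(J_1-J_2)\,(F(J_1)-F(J_2))\le2L|J_1-J_2|-|F(J_1)-F(J_2)|.$$
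Since $m_1\ge0$ and $\int J_2\,d\nu=1$, it follows that
$$\frac d{dt}\int|J_1-J_2|\,d\nu\le2L\int|J_1-J_2|\,d\nu-\int|F(J_1)-F(J_2)|\,d\nu+|m_1-m_2|.$$
The last two terms have nonpositive sum, so $J_1=J_2$.

*Case (b).* Let $j=\log(J_1/J_2)$. Since $\log p$ is $L$-Lipschitz as a function of $\log s$,
$$|\dot j|\le L\big(p(\eta_1)+p(\eta_2)\big)|j|+|m_1-m_2|.$$
By (20) and (26), $\exp\int_0^tp(\eta_i)=J_i\exp\int_0^tm_i\le C(1+\eta_0)$. Gronwall's lemma gives
$$|j(t)|\le C(1+\eta_0)^{2L}\int_0^t|m_1-m_2|.$$
Also $|F(J_1)-F(J_2)|\le C(1+\eta_0)^{1+\gamma}|j|$ by (26). All moments of $\eta_0$ are finite, so integration gives $|m_1-m_2|(t)\le C\int_0^t|m_1-m_2|$. Hence $m_1=m_2$ and $J_1=J_2$.

Write $J,\eta$ for the common functions and put $\mu_t=Jp(\eta)\nu$. Then
$$X_i(t)_\#\mu_t=p(\rho_i(t))\,dx,\qquad X_i(t)_\#(\eta_0\nu)=\rho_i(t)\,dx.\tag{28}$$
It remains to show that $E(t)=\sup_\Lambda|X_1(t)-X_2(t)|$ vanishes. By (28), Proposition 6 applies to the normalized flows on time intervals away from $0$, with the measures $\mu_t/M(t)$ and $\kappa=0$.

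### Step 2. The initial layer

Decrease $T_0$ if necessary so that $T_0\le T$. By (25),
$$E(t)\le Ct^{1/d}.\tag{29}$$
For $n\ge2d$, put $\sigma=2d/n$ and $\Theta_n=\max_i\sup_{t\le T_0}\|p(\rho_i(t))\|_n$. By (19) and (24),
$$\Theta_n\le L\big(1+2\|\rho_0\|_{\gamma n}^\gamma\big)\qquad\text{if }\gamma n>1.$$

Use the representation (11) with $\mu_t$ and $f_i=0$. Since $|k_1-k_2|\le2E$, the fraction in (6) is at most $\min(1,2E/k)\le(2E/k)^{1-\sigma}$. Thus, with constants $C_d$ depending only on $d$,
$$|\dot X_1-\dot X_2|\le C_dE^{1-\sigma}\sum_i\int_{|k|\le R_0}|k|^{\sigma-d}\,p(\rho_i)(X_i-k)\,dk\le C_d\,n\,\Theta_nE^{1-\sigma}.$$
The last step is Hölder's inequality, with $(\sigma-d)\frac n{n-1}+d=\frac d{n-1}$. Integrating from $E(0)=0$ gives
$$E(t)\le(C_d\Theta_nt)^{n/(2d)}\qquad(t\le T_0).\tag{30}$$

### Step 3. Short-time uniqueness in case (b)

The inequality $(1+s)^q\le\exp\big(N_0\log^2(1+s)+q^2/(4N_0)\big)$ gives
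$$\Theta_n\le Ce^{\gamma^2n/(4N_0)}$$
for large $n$, with $C$ independent of $n$. Let $t_0=e^{-Z}$ and $n=2N_0Z/\gamma^2$. For large $Z$ we have $C_d\Theta_nt_0\le e^{-Z/4}$, so (30) gives
$$E(t_0)\le\exp\Big(-\frac{N_0Z^2}{4d\gamma^2}\Big).$$

Normalize on $[t_0,T_0]$ with $M=C_*/t$. Then $S\le C_*Z$, and the defect is given by (23). Hence $C_0\bar\beta S\le C_2Z^2$ for $Z\ge1$, where $C_2$ depends only on $d$ and $p$. Proposition 6 gives
$$\sup_{[t_0,T_0]}E\le E(t_0)+\exp\Big(C_2Z^2-\frac{N_0Z^2}{8d\gamma^2}\Big).$$
Fix $N_0=9d\gamma^2C_2$ and let $Z\to\infty$. Then $E=0$ on $[0,T_0]$.

### Step 4. Short-time uniqueness in case (c)

We need the sharp leading constant in the pressure bound. By (20) and (27), $y=1/p(\eta)$ satisfies
$$\dot y=\frac{\eta p'(\eta)}{p(\eta)}(1-my)\ge\gamma-Cy^\delta.$$
Integrating over the maximal intervals on which $y<\gamma t$ gives $y(t)\ge\gamma t-C_3t^{1+\delta}$. For small $T_1\le T_0$ we may therefore normalize on $(0,T_1]$ with
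$$\frac1{M(t)}=\gamma t-C_3t^{1+\delta}\in[\gamma t/2,\,1].$$
Since $\gamma\ge1$ and $p\le M$, (27) gives
$$\Big(1-\frac{\rho p'}p\Big)\frac{p-m}M\ge\frac{(1-\gamma)p-Lp^{1-\delta}-(1+L)m}M\ge1-\gamma-Ct^\delta.$$
Also $\frac d{dt}\frac1M\ge\gamma-Ct^\delta$. The bracket in (22) is thus at least $1-Ct^\delta$.

Because $c_2=1$ in Lemma 4, we may take the defect to be $\beta=Ct^\delta$. After decreasing $T_1$,
$$\int\beta\,d\tau\le\int_0^{T_1}Ct^\delta M(t)\,dt\le1.$$
On $[t_0,T_1]$ we therefore have $\bar\beta\le2$ and $S\le\frac2\gamma\log(1/t_0)$. Proposition 6 yields
$$\sup_{[t_0,T_1]}E\le E(t_0)+t_0^{-4C_0/\gamma}E(t_0)^{1/2}.\tag{31}$$

Here $C_0=C_0(2)$ is an absolute constant. Define $q_0=65C_0$, and let $q=\max(\gamma,q_0)$ and $n=q/\gamma$. If $n\ge4$, (30) gives $E(t)\le Ct^{n/4}$. If $n<4$, (29) gives $E(t)\le Ct^{1/2}$. In either case,
$$E(t)\le Ct^{q/(8\gamma)}.$$
The last term in (31) is then at most $Ct_0^{(q-64C_0)/(16\gamma)}$, which tends to $0$ with $t_0$. Hence $E=0$ on $[0,T_1]$.

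### Step 5. Conclusion

In both cases $E$ vanishes on an initial interval, after which both solutions are bounded. Proposition 6 with constant $M$ gives $E=0$ up to time $T$. By (28), $\rho_1=\rho_2$.

The time-uniform bounds on $\rho$ in Theorem 1 follow from (21) and Lemma 7. The bounds on $u$, $\operatorname{div}u$ and $\nabla u$ follow from (1), (7) and the boundedness of $\nabla^2\Delta^{-1}:L^\infty\to BMO$. This proves Theorem 1. ∎

**Proof of Corollary 2.** For a distributional solution in the stated class, $p(\rho)=\operatorname{div}u+m\in L^2_{t,x}$, so $\rho\in L^2_{t,x}$. Together with $u\in L^2_tH^1_x$ and weak continuity in $L^\gamma$, this implies that $\rho$ is renormalized and belongs to $C([0,T];L^1)$; see [6] and [13, Ch. 6]. Thus $\rho$ is a solution in our sense, and Theorem 1(c) gives uniqueness.

Conversely, the solution of Theorem 1(c) is bounded in $L^\gamma$ by (19), and hence weakly continuous there. For $t>0$ it satisfies
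$$\frac d{dt}\int\rho^\gamma=-(\gamma-1)\int\rho^\gamma(p(\rho)-m).$$
Since $\gamma>1$ and $m$ is bounded, $p(\rho)\in L^2_{t,x}$. Therefore $u\in L^2(0,T;H^1)$. ∎
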